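\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hB}{\widehat B}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sv}{sv}
\DeclareMathOperator*{\argmin}{argmin}

\title{Minimax prediction and estimation rates for\\ sparse multi-class penalized optimal scoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Penalized optimal scoring estimates sparse discriminant directions by least squares. For $K$ Gaussian classes with probabilities at least $\pi_0$, and $s$ relevant features out of $p$, we show that the minimax rate for out-of-sample prediction and for estimation is
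$$
\min\Big\{\frac{s\{K+\log(p/s)\}}{n}+\frac{s\wedge K}{n\pi_0},\ s\wedge K\Big\}
$$
whenever $n\pi_0\gtrsim\log K$ and the within-class covariance is well conditioned. A convex estimator attains this rate without knowing $s$, for arbitrary class means, and with no relation imposed between $n$, $s$ and $p$. For the group-lasso estimator of Gaynanova (2020) we replace $K\log p$ by $K+\log p$ and remove the condition $s^2\log p=o(n)$. We also prove the conjecture on group restricted eigenvalues made in that paper.
\end{abstract}

\section{Introduction}\label{s:intro}

Optimal scoring turns linear discriminant analysis into a least squares problem \cite{HTB}. Adding a sparsity penalty gives a convenient family of methods for classification with many features \cite{CHWE,MZY,GBW}.

We observe $n$ independent pairs $(x_i,z_i)$, where $x_i\in\R^p$ contains the features and $z_i\in\{0,1\}^K$ indicates one of $K\ge2$ classes. Write $X\in\R^{n\times p}$ for the column-centered matrix of features and $Z\in\R^{n\times K}$ for the matrix of indicators. After the classes are replaced by normalized scores $Y\in\R^{n\times(K-1)}$, the estimator is
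\begin{equation}\label{eq:est}
\hB\in\argmin_{B\in\R^{p\times(K-1)}}\big\{(2n)^{-1}\|Y-XB\|_F^2+\Pen(B)\big\}.
\end{equation}
Its target is the population matrix of discriminant vectors $B^*$. Its out-of-sample prediction error is $R(\hB)$, where
$$
R(B)=\Tr\{(B-B^*)^\top\Sigma_T(B-B^*)\}
$$
and $\Sigma_T$ is the marginal covariance matrix of the features.

Gaynanova \cite{G} analyzed \eqref{eq:est} with the group-lasso penalty and a growing number of classes. The central result of that paper bounds the largest row norm of $n^{-1}X^\top E$, where $E=Y-XB^*$, by a multiple of $\tau\{K\log(p)/n\}^{1/2}$. Here $\tau$ is the scale of the features. When $B^*$ has $s$ nonzero rows and $s^2\log p=o(n)$, this leads to
\begin{equation}\label{eq:old}
R(\hB)=O_p\Big\{\lambda_{\max}(\Sigma_T)\,\tau^2\gamma^2\,\frac{sK\log p}{n}\Big\},
\end{equation}
with $\gamma$ a restricted eigenvalue parameter of $\Sigma_T$. It is conjectured in \cite{G} that the design condition behind \eqref{eq:old} already holds for $n$ of order $s\log(p/s)$.

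There are three obstacles to a sharp result. First, $X$ and $E$ are dependent, so that the usual chi-square bound for group norms does not apply. Secondly, the scores are random, and their fluctuation matters when some classes are rare. Thirdly, for large $K$ useful estimation is possible even when $n\ll s\log(p/s)$. In that range no design satisfies the restricted eigenvalue condition, so a proof of the conjecture is not enough.

Our contributions are as follows.

- We bound the largest row norm of $n^{-1}X^\top E$ by a multiple of $\tau\{(K+\log p)/n\}^{1/2}$, which is the exact order (Theorem~\ref{t:conc}).

- We compare in-sample and out-of-sample errors by an inequality that stays informative below the restricted eigenvalue threshold (Theorem~\ref{t:design}). This is the main technical result. We also prove the conjecture of \cite{G}, for general sub-gaussian designs (Theorem~\ref{t:RE}).

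- For the estimator of \cite{G} we obtain the slow rate $\tau\|B^*\|_{1,2}\{(K+\log p)/n\}^{1/2}$ and the fast rate $\tau^2\gamma s(K+\log p)/n$. Neither needs a relation between $n$, $s$ and $p$ (Theorems~\ref{t:slow} and~\ref{t:fast}).

- We determine the minimax rate as a function of $n,p,s,K$ and the smallest class probability. A sorted version of the penalty attains it, adaptively in $s$ and uniformly over the class means (Theorem~\ref{t:minimax}).

\subsection{Relations to Existing Literature}

For two classes, estimation consistency of \eqref{eq:est} is proved in \cite{LJ}. Minimax rates for sparse discriminant analysis are given in \cite{CZ}, together with an extension to a fixed number of classes. Multi-class group-lasso methods are studied in \cite{GK,MYZ,Xia} under irrepresentability or incoherence conditions.

After \cite{G}, the closest work is by Bing, Li and Wegkamp \cite{BLW}, who regress the class indicators on the features. In the normalization used here, their Theorem~6 gives the rate $sK\log(n\vee p)/n$ for the element-wise lasso. It requires $(s\vee K)\log(n\vee p)\lesssim n$, balanced classes, bounded means and comparable distances between the classes. Under row sparsity our bounds are smaller and need none of these conditions. On the other hand, \cite{BLW} only asks each column to be sparse, and it also bounds the misclassification risk, which we do not.

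The expression $s\{K+\log(p/s)\}/n$ is familiar from other models. It arises in multi-task regression with independent Gaussian noise and a fixed design satisfying a restricted eigenvalue condition \cite{LPTG}. It also arises in multinomial logistic regression with bounded features and coefficients \cite{AGL,LA}. We take our weights from the latter papers, the sorted penalty from \cite{Slope,gSlope}, and the way of handling it from \cite{BLT}. Those results do not apply to \eqref{eq:est}, and they contain no term for rare classes.

Restricted eigenvalues of random designs are treated in \cite{RWY,RZ}. Our proof of the conjecture for general designs is a short matrix version of Oliveira's transfer principle \cite{O}. For Gaussian designs, Bellec and Romon \cite[Appendix~D]{BR} use a deviation inequality for the Frobenius norm, whose error term on the group cone is governed by $s\{K+\log(p/s)\}$. Theorem~\ref{t:design} rests instead on a deviation inequality for the nuclear norm (Lemma~\ref{l:nuclear}). It is modelled on the inequality for vectors in \cite{LMPV}, and we have not found it in the literature. In noiseless recovery, the benefit of having many responses is known from average-case analysis \cite{ER}.

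\subsection{Notation}

We write $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$. For a matrix $A$, the Frobenius, operator and nuclear norms are $\|A\|_F$, $\|A\|_\op$ and $\|A\|_*$. The singular values are $\sv_1(A)\ge\sv_2(A)\ge\dots$, padded with zeros, and $\langle A,D\rangle=\Tr(A^\top D)$. The $j$th largest Euclidean norm of a row of $A$ is $\|A\|_{(j)}$. We set
$$
\|A\|_{\infty,2}=\|A\|_{(1)},\quad \|A\|_{1,2}=\sum_j\|A\|_{(j)},\quad \|A\|_{2\to1}=\max_{\|v\|_2=1}\|Av\|_1,\quad \|A\|_T=\|\Sigma_T^{1/2}A\|_F .
$$
The matrix $A_S$ is obtained from $A$ by setting the rows outside $S$ to zero. A standard Gaussian matrix has independent $\mathcal N(0,1)$ entries. The letters $c,C$ denote positive absolute constants that may change between occurrences. The absolute constants $c_0$ (small) and $C_0,C_1$ (large) are fixed throughout.

\subsection{Paper organization}

Section~\ref{s:scoring} defines the estimator and gives a property of its solutions. Section~\ref{s:det} contains deterministic bounds. Section~\ref{s:prob} verifies their conditions, derives the rates and shows that they are optimal. Section~\ref{s:disc} discusses what remains open. Proofs are in the Appendix.

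\section{Multi-class penalized optimal scoring}\label{s:scoring}

For a probability vector $\pi\in\R^K$ with positive entries, let $\Pi_r=\pi_1+\dots+\pi_r$. Let $\Theta(\pi)\in\R^{K\times(K-1)}$ be the following matrix. In column $r$, the first $r$ entries equal $\{\pi_{r+1}/(\Pi_r\Pi_{r+1})\}^{1/2}$, the next equals $-\{\Pi_r/(\pi_{r+1}\Pi_{r+1})\}^{1/2}$, and the rest are zero. These are the scores of \cite[Lemma~2]{G}, and
\begin{equation}\label{eq:orth}
\Theta(\pi)^\top\diag(\pi)\Theta(\pi)=I,\qquad \Theta(\pi)^\top\pi=0 .
\end{equation}
With $\widehat\pi$ the vector of sample class proportions, we put $Y=Z\Theta(\widehat\pi)$, so that $Y^\top Y=nI$. The scores are defined only if every class is observed. The opposite event is included in the exceptional probabilities below.

We use \eqref{eq:est} with the norm
$$
\Pen(B)=\sum_{j=1}^p\lambda_j\|B\|_{(j)},\qquad \lambda_1\ge\dots\ge\lambda_p>0 .
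$$
Equal weights give the group lasso of \cite{G}, and decreasing weights give the group Slope. The penalty is invariant under $B\mapsto BO$ for orthogonal $O$. Hence, by \cite[Lemma~1]{G}, $\hB$ also solves the problem in which the scores are optimized jointly with $B$. All results apply to every minimizer.

The normalization of the scores has the following consequence.

\begin{lemma}\label{l:self}
For every $J\subset\{1,\dots,p\}$, we have $\lambda_p\|\hB_J\|_{2\to1}^2\le\frac14\|\hB_J\|_{1,2}$.
\end{lemma}

The left side is quadratic in $\hB$ and the right side is linear. This will allow the penalty to absorb the gap between in-sample and out-of-sample errors.

\section{Deterministic bounds}\label{s:det}

Class $k$ has probability $\pi_k$ and mean $\mu_k$. The classes share a positive definite covariance matrix $\Sigma_W$. Since the data are centered, we may take $\sum_k\pi_k\mu_k=0$. As in \cite{G}, let
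$$
\Delta=[\mu_1\dots\mu_K]\diag(\pi)\Theta(\pi),\qquad \Sigma_T=\Sigma_W+\Delta\Delta^\top,\qquad B^*=\Sigma_T^{-1}\Delta .
$$
By \eqref{eq:orth}, $\Delta\Delta^\top$ is the covariance matrix of the class means. Since $\Delta^\top\Sigma_T^{-1}\Delta\preceq I$, the error of the zero estimator,
$$
\rho=R(0)=\Tr(\Delta^\top\Sigma_T^{-1}\Delta),
$$
is at most the rank of $B^*$. In particular $\rho\le K-1$, and $\rho\le s$ if $B^*$ has $s$ nonzero rows.

\begin{defin}\label{d:gamma}
For $1\le s\le p$, let $\gamma_s$ be the least number such that $\sum_{j\le s}\|D\|_{(j)}^2\le\gamma_s\|D\|_T^2$ for all $D\in\R^{p\times(K-1)}$ with $\sum_{j>s}\lambda_j\|D\|_{(j)}\le3\sum_{j\le s}\lambda_j\|D\|_{(j)}$. Let $\Lambda_s=\sum_{j\le s}\lambda_j^2$, and $\gamma_0=\Lambda_0=0$.
\end{defin}

We always have $\gamma_s\le1/\lambda_{\min}(\Sigma_T)\le1/\lambda_{\min}(\Sigma_W)$. For equal weights, $\gamma_s$ is the parameter $\gamma$ in \eqref{eq:old}. It is a population quantity, and we impose no restricted eigenvalue condition on $X$.

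For $S\subset\{1,\dots,p\}$, let $\Vcal_S\subset\R^p$ be spanned by the columns of $B^*$ and the coordinate vectors $e_j$, $j\in S$. We use two conditions, with parameters $\delta\ge0$ and $L>0$. All matrices in them are of size $p\times(K-1)$.
\begin{itemize}
\item[(C1)] For all $D$, we have $n^{-1}\langle X^\top E,D\rangle\le\frac14\Pen(D)+\delta\|D\|_T$.
\item[(C2)] For all $A=A_0+A_1$ such that the columns of $A_0$ lie in $\Vcal_S$, we have
$$\|A\|_T^2\le L\big(n^{-1}\|XA\|_F^2+\lambda_p^2\|A_1\|_{2\to1}^2\big).$$
\end{itemize}

\begin{thm}\label{t:det}
Let $|S|=s\ge0$, and let (C1) and (C2) hold. Then, for every $B\in\R^{p\times(K-1)}$,
$$
R(\hB)\le R(B)+\frac{2L}{n}\|X(B-B^*)\|_F^2+10L\Pen(B_{S^c})+2L^2\big(3\sqrt{\gamma_s\Lambda_s}+2\delta\big)^2 .
$$
\end{thm}

Taking $S=\emptyset$ gives a penalty bound, and taking $S$ to contain the support of $B^*$ gives a sparsity bound.

\begin{cor}\label{c:sparse}
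Let $B^*_{S^c}=0$ and $|S|=s\ge1$. Under (C1) and (C2), $R(\hB)\le CL^2(\gamma_s\Lambda_s+\delta^2)$. If the weights are equal and (C1) holds with $\delta=0$, then, even without (C2), $\|\hB-B^*\|_F^2\le4\gamma_sR(\hB)$.
\end{cor}

\section{Probabilistic bounds}\label{s:prob}

Fix $\eta\in(0,1/2]$, and write $\pi_{\min}=\min_k\pi_k$.

\begin{assumption}[Normality]\label{a:norm}
The pairs $(x_i,z_i)$ are independent and identically distributed, and $x_i\sim\mathcal N(\mu_k,\Sigma_W)$ given that the class is $k$.
\end{assumption}

\begin{assumption}[Class sizes]\label{a:size}
$n\pi_{\min}\ge C_0\log(K/\eta)$.
\end{assumption}

Assumption~\ref{a:size} involves neither $p$ nor $s$. For equally likely classes it is, up to the constant, the coupon collector's condition for observing every class with probability $1-\eta$. It is then needed just to define $Y$. With $\sigma_j^2$ the diagonal entries of $\Sigma_W$, let
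$$
\sigma=\max_j\sigma_j,\qquad \mu_{\max}=\max_{k,j}|\mu_{kj}|,\qquad \tau=\max_j\big(\sigma_j^2+\max_k\mu_{kj}^2\big)^{1/2}.
$$

\subsection{Concentration bound}

\begin{thm}\label{t:conc}
Under Assumptions~\ref{a:norm} and~\ref{a:size}, with probability at least $1-\eta$ we can write $n^{-1}X^\top E=\xi+\xi_0$, where
\begin{gather*}
\|\xi\|_{(j)}\le C\sigma\sqrt{\frac{K+\log\{p/(j\eta)\}}{n}}\qquad(j=1,\dots,p),\\
\|\xi_0\|_{\infty,2}\le C\mu_{\max}\sqrt{\frac{K+\log(1/\eta)}{n}},\qquad
\|\Sigma_T^{-1/2}\xi_0\|_F^2\le C\,\frac{\rho\log(1/\eta)}{n\pi_{\min}} .
\end{gather*}
In particular, on this event
\begin{equation}\label{eq:conc}
\frac1n\|X^\top E\|_{\infty,2}\le C\tau\sqrt{\frac{K+\log(p/\eta)}{n}} .
\end{equation}
\end{thm}

The corresponding bound in \cite[Theorem~3]{G} has $(K-1)\log(p/\eta)$ in the numerator. The order in \eqref{eq:conc} is exact. If all means are zero and $\Sigma_W=I$, then $n^{-1}X^\top E$ has independent $\mathcal N(0,1/n)$ entries. The $(1-\eta)$-quantile of its largest row norm is then of the order of the right side.

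The proof conditions on the labels and uses the fact that $E$ depends on at most $K-1$ linear combinations of the features. The rest of the Gaussian noise is independent of $E$. The term $\xi_0$ collects everything that involves the class means. Our argument does not use the one in \cite{G}.

\subsection{Design bounds}

Let $\ell_0=\log\{ep/(n\wedge p)\}$.

\begin{thm}\label{t:design}
Fix $1\le q\le K-1$ and a subspace $\Vcal\subset\R^p$ of dimension at most $c_0n$. Under Assumptions~\ref{a:norm} and~\ref{a:size}, the following holds with probability at least $1-\eta$. For all $A=A_0+A_1\in\R^{p\times q}$ such that the columns of $A_0$ lie in $\Vcal$,
\begin{equation}\label{eq:design}
\|A\|_T^2\le\frac Cn\|XA\|_F^2+C\sigma^2\,\frac{q+\ell_0}{n}\,\|A_1\|_{2\to1}^2 .
\end{equation}
\end{thm}

For $q=1$ and $\Vcal=\{0\}$ this is an inequality of the type proved in \cite{RWY}. Summing that case over the columns gives a remainder of order $\sigma^2q\ell_0\|A\|_{2\to1}^2/n$. So the content of \eqref{eq:design} is again that a product becomes a sum. Its remainder is exactly what Lemma~\ref{l:self} controls. To prove it, we compare nuclear norms before and after multiplication by a Gaussian matrix, using a chain that is cut at a different depth for each dyadic block of singular values. We then multiply $A$ on the right by a suitable matrix, which turns nuclear norms into Frobenius norms.

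Next we settle the conjecture. Following \cite{BRT,G}, a matrix $Q$ with $p$ columns satisfies $\mathrm{RE}(s,b,K)$ with parameter $\gamma$ if $\|A_S\|_F^2\le\gamma\|QA\|_F^2$ whenever $A\in\R^{p\times(K-1)}$, $|S|\le s$ and $\|A_{S^c}\|_{1,2}\le b\|A_S\|_{1,2}$.

\begin{thm}\label{t:RE}
(a) Let $Q\in\R^{n\times p}$ have independent rows $\Sigma^{1/2}u_i$, with $u_i$ isotropic and of sub-gaussian norm at most $\alpha$. Let $\Sigma^{1/2}$ satisfy $\mathrm{RE}(s,b,K)$ with parameter $\gamma$, and put $d=p\wedge\{1+\lceil(1+b)^2\gamma s\max_j\Sigma_{jj}\rceil\}$. If $n\ge C\alpha^4d\log(ep/d)$, then $n^{-1/2}Q$ satisfies $\mathrm{RE}(s,b,K)$ with parameter $2\gamma$, with probability at least $1-2\exp(-cn/\alpha^4)$.

(b) Let Assumptions~\ref{a:norm} and~\ref{a:size} hold, and let $\Sigma_T^{1/2}$ satisfy $\mathrm{RE}(s,b,K)$ with parameter $\gamma$. If $n\ge C(1+b)^2\sigma^2\gamma s\ell_0$, then $n^{-1/2}X$ satisfies $\mathrm{RE}(s,b,K)$ with parameter $C\gamma$, with probability at least $1-\eta$.
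\end{thm}

Part (a) extends the sub-gaussian result of \cite{RZ} to the group cone at no cost in $K$. Part (b) covers the centered mixture design with constants free of the class means. The rates below do not rely on Theorem~\ref{t:RE}.

\subsection{Slow rate bound}

The weights are calibrated by
$$
\varphi_j=\Big[\frac1n\Big\{K+\log\frac{p}{(j\wedge n)\eta}\Big\}\Big]^{1/2},\qquad j=1,\dots,p .
$$
We put $r_n=0$ if $\lambda_j\ge C_1\tau\varphi_j$ for all $j$, and $r_n=\rho\log(1/\eta)/(n\pi_{\min})$ otherwise.

\begin{thm}\label{t:slow}
Let Assumptions~\ref{a:norm} and~\ref{a:size} hold, and let $\lambda_j\ge C_1\sigma\varphi_j$ for all $j$. For any fixed $B$, with probability at least $1-\eta$,
$$
R(\hB)\le C\{R(B)+\Pen(B)+r_n\}.
$$
The choice $B=0$ gives $R(\hB)\le C\rho$. For the group lasso with $\lambda_j\equiv C_1\tau\varphi_1$, the choice $B=B^*$ gives
$$
R(\hB)\le C\tau\|B^*\|_{1,2}\sqrt{\frac{K+\log(p/\eta)}{n}} .
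$$
\end{thm}

Besides the product $K\log p$, the bound in \cite[Theorem~4]{G} has the extra factor $1\vee\tau\|B^*\|_{1,2}$. That factor is attributed there to the use of out-of-sample error. Theorem~\ref{t:slow} shows that it can be removed: consistency holds as soon as $\tau^2\|B^*\|_{1,2}^2(K+\log p)=o(n)$, just as for a fixed design.

\subsection{Fast rate bound}

\begin{thm}\label{t:fast}
Let Assumptions~\ref{a:norm} and~\ref{a:size} hold, and let $B^*$ have at most $s$ nonzero rows, $1\le s\le p$. Each of the following holds with probability at least $1-\eta$.

(a) The group lasso with $\lambda_j\equiv C_1\tau\varphi_1$ satisfies
$$
R(\hB)\le C\tau^2\gamma_s\frac{s\{K+\log(p/\eta)\}}{n},\qquad
\|\hB-B^*\|_F^2\le C\tau^2\gamma_s^2\frac{s\{K+\log(p/\eta)\}}{n}.
$$

(b) The group Slope with $\lambda_j=C_1\sigma\varphi_j$ satisfies
$$
R(\hB)\le C\min\Big\{(1\vee\sigma^2\gamma_s)\frac{s[K+\log\{p/(s\eta)\}]}{n}+\frac{\rho\log(1/\eta)}{n\pi_{\min}},\ \rho\Big\}.
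$$
\end{thm}

Compared with \eqref{eq:old}, part (a) gains a factor of order $K\wedge\log p$ and the further factor $\lambda_{\max}(\Sigma_T)\gamma_s\ge1$. It also has no condition on $s$.

The absence of such a condition matters. Take equally likely classes, bounded $\sigma^2\gamma_s$, and
$$
K\asymp\log p,\qquad K\le s\le p^{1/2},\qquad n\asymp s(\log p)^{1/2}.
$$
Part (b) gives $R(\hB)=O_p\{K/(\log p)^{1/2}\}$, while $\rho$ can be of order $K$, in which case the relative error tends to zero. Yet for large $p$ no $n\times p$ matrix satisfies $\mathrm{RE}(s,3,K)$. That condition implies exact $\ell_1$ recovery of all $s$-sparse vectors, which requires $n\gtrsim s\log(p/s)$ \cite{FPRU}.

\subsection{Minimax rate}

Let $1\le s\le p$, $0<\pi_0\le1/K$ and $\kappa\ge1$. Let $\mathcal P$ be the set of distributions in Assumption~\ref{a:norm} such that $B^*$ has at most $s$ nonzero rows, $\pi_{\min}\ge\pi_0$, $\sigma=1$ and $\lambda_{\min}(\Sigma_W)\ge1/\kappa$. Neither the size of the means nor $\lambda_{\max}(\Sigma_W)$ is restricted. Put
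$$
\psi=\min\Big\{\frac{s\{K+\log(p/s)\}}{n}+\frac{s\wedge K}{n\pi_0},\ s\wedge K\Big\}.
$$

\begin{thm}\label{t:minimax}
(a) For every $n$ and every estimator $\widetilde B$, there is a distribution in $\mathcal P$ under which, with probability at least $1/3$,
$$
R(\widetilde B)\ge\|\widetilde B-B^*\|_F^2\ge c\,\psi .
$$

(b) If $n\pi_0\ge C_0\log(K/\eta)$, then under every distribution in $\mathcal P$ the group Slope with $\lambda_j=C_1\varphi_j$ satisfies, with probability at least $1-\eta$,
$$
\kappa^{-1}\|\hB-B^*\|_F^2\le R(\hB)\le C\kappa\log(1/\eta)\,\psi .
$$
\end{thm}

For fixed $\kappa$ and $\eta$ the two parts match. The term $(s\wedge K)/(n\pi_0)$ is the price of estimating the class probabilities. It is absorbed by $sK/n$ when $\pi_0\asymp1/K$, and it can dominate when some classes are rare. The weights in (b) depend on neither $s$ nor $\pi_0$.

\section{Discussion}\label{s:disc}

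We have found the minimax rate of the problem posed in \cite{G}, under a condition that essentially only asks for every class to be observed. The inequality \eqref{eq:design} does not involve the responses, and Lemma~\ref{l:self} uses only their normalization. The same combination may therefore be useful in other problems with many responses, such as sparse canonical correlation analysis.

Some questions remain. Our upper bounds are linear in $\kappa$ for prediction, and we do not show that this dependence is necessary. We do not treat $n\pi_0\ll\log K$, where the scores may be undefined. Apart from Theorem~\ref{t:RE}(a), the probabilistic results use normality. The constants are too large to guide tuning in practice. Finally, the optimal excess misclassification risk with a growing number of classes is a separate problem, which our bounds do not settle.

\appendix
\renewcommand{\thesubsection}{A.\arabic{subsection}}
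\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

\subsection{Technical proofs}

Throughout, $t=\log(1/\eta)\ge\log2$. Since $\pi_{\min}\le1/K$, Assumption~\ref{a:size} makes $(K+t)/n$ smaller than any prescribed absolute constant once $C_0$ is large. It also makes terms of the form $Ce^{-cn}$ smaller than $\eta/10$. Replacing $\eta$ by a fixed fraction of itself changes only the constants. Lemmas~\ref{l:canon}--\ref{l:nuclear} are in Section~\ref{s:lemmas}.

We use the following standard facts \cite{BLM,V}. A $1$-Lipschitz function of a standard Gaussian matrix exceeds its mean by $u$ with probability at most $e^{-u^2/2}$. The same bound holds for the probability of being at distance at least $u$ from a set of probability at least $1/2$. For a standard Gaussian $N\times k$ matrix $G$, each of the inequalities $\sv_1(G)\le\sqrt N+\sqrt k+u$ and $\sv_k(G)\ge\sqrt N-\sqrt k-u$ fails with probability at most $e^{-u^2/2}$.

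\begin{proof}[Proof of Lemma~\ref{l:self}]
Let $b_j^\top$ be the rows of $\hB$, and let $v$ be a unit vector. Sums below run over the nonzero rows. Replace $\hB$ by $\hB(I-\epsilon vv^\top)$ with $\epsilon\downarrow0$. No row norm increases, and the $j$th decreases by $\epsilon(b_j^\top v)^2/\|b_j\|_2+O(\epsilon^2)$. The function $\Pen(B)-\lambda_p\|B\|_{1,2}$ is nondecreasing in each row norm. So the penalty decreases by at least $\lambda_p$ times the sum of these amounts. The loss increases by $\epsilon n^{-1}\langle Yv-X\hB v,X\hB v\rangle+O(\epsilon^2)$. By optimality,
$$
\lambda_p\sum_j\frac{(b_j^\top v)^2}{\|b_j\|_2}\le\frac1n\langle Yv-X\hB v,X\hB v\rangle\le\frac{\|Yv\|_2^2}{4n}=\frac14 .
$$
The Cauchy--Schwarz inequality gives $\|\hB_Jv\|_1^2\le\|\hB_J\|_{1,2}\sum_j(b_j^\top v)^2/\|b_j\|_2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:det}]
Put $A=\hB-B^*$ and $D=\hB-B$. Let $h=\sum_{j\le s}\lambda_j\|D\|_{(j)}$ and $g=\Pen(D)-h$. As in \cite{BLT}, we bound $\Pen(B_S+D)$ from below by choosing an assignment of weights to rows. Give $\lambda_1,\dots,\lambda_s$ to the rows in $S$, in decreasing order of the row norms of $B$. Give the other weights to the rows in $S^c$, in decreasing order of the row norms of $D$. This yields $\Pen(B_S+D)\ge\Pen(B_S)-h+g$. By the triangle inequality,
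$$
\Pen(B)-\Pen(\hB)\le h-g+2\Pen(B_{S^c}).
$$
The optimality condition for \eqref{eq:est} gives $n^{-1}\langle XA,XD\rangle\le n^{-1}\langle X^\top E,D\rangle+\Pen(B)-\Pen(\hB)$. Moreover, $2\langle XA,XD\rangle\ge\|XA\|_F^2-\|X(B-B^*)\|_F^2$. Together with (C1), these give
\begin{equation}\label{eq:basic}
\frac1n\|XA\|_F^2+\frac12\Pen(D)\le\frac1n\|X(B-B^*)\|_F^2+4\Pen(B_{S^c})+(3h-g)+2\delta\|D\|_T .
\end{equation}
Either $3h-g<0$, or $D$ lies in the cone of Definition~\ref{d:gamma} and $h\le(\gamma_s\Lambda_s)^{1/2}\|D\|_T$. In both cases the last two terms sum to at most $u\|D\|_T$, where $u=3(\gamma_s\Lambda_s)^{1/2}+2\delta$.

Apply (C2) with $A_0=\hB_S-B^*$ and $A_1=\hB_{S^c}$. By Lemma~\ref{l:self},
$$
\lambda_p^2\|A_1\|_{2\to1}^2\le\tfrac14\lambda_p\|\hB_{S^c}\|_{1,2}\le\tfrac14\Pen(D)+\tfrac14\Pen(B_{S^c}).
$$
Combining this with \eqref{eq:basic},
$$
\|A\|_T^2\le\frac Ln\|X(B-B^*)\|_F^2+5L\Pen(B_{S^c})+Lu\big(\|A\|_T+\|B-B^*\|_T\big).
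$$
The last term is at most $\frac12\|A\|_T^2+\frac12R(B)+L^2u^2$. Rearranging completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sparse}]
For the first claim take $B=B^*$ in Theorem~\ref{t:det}. For the second, \eqref{eq:basic} uses only (C1). With $B=B^*$ and $\delta=0$ it gives $g\le3h$ for $D=A$. Since the weights are equal,
$$
\sum_{j>s}\|A\|_{(j)}^2\le\|A\|_{(s)}\sum_{j>s}\|A\|_{(j)}\le3\|A\|_{(s)}\sum_{j\le s}\|A\|_{(j)}\le3\sum_{j\le s}\|A\|_{(j)}^2 .
$$
Hence $\|A\|_F^2\le4\gamma_s\|A\|_T^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conc}]
Condition on labels for which the conclusions of Lemma~\ref{l:labels} hold. By Lemma~\ref{l:canon}, we may take $X=Y\tD^\top+G\Sigma_W^{1/2}$. Then
$$
E=YF-GV,\qquad F=I-\tD^\top B^*,\qquad V=\Sigma_W^{1/2}B^* .
$$
Since $V^\top V\preceq\Delta^\top\Sigma_T^{-1}\Delta\preceq I$, we have $\|V\|_\op\le1$ and $\|V\|_F^2\le\rho$. By \eqref{eq:equiv}, $\|F\|_\op\le3$. Let $P$ be the orthogonal projector onto the column space of $V$, which has rank less than $K$, and let $P^\perp=I-P$. Define
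$$
H=n^{-1}Y^\top GV,\qquad \Xi=n^{-1}PG^\top YF-(n^{-1}PG^\top GP-P)V .
$$
Then $n^{-1}Y^\top E=F-H$ and $n^{-1}PG^\top E=\Xi-V$. With $\zeta=\tD F-\Sigma_WB^*$ as in Lemma~\ref{l:labels},
$$
\frac1nX^\top E=\underbrace{\Sigma_W^{1/2}\Xi+n^{-1}\Sigma_W^{1/2}P^\perp G^\top E}_{\xi}\;+\;\underbrace{\zeta-\tD H}_{\xi_0}.
$$

In a basis of the range of $P$, both $GP$ and $n^{-1/2}Y^\top GP$ are standard Gaussian matrices with fewer than $K$ columns. They have $n-1$ and $K-1$ rows respectively. Put $\epsilon_n=\{(K+t)/n\}^{1/2}$. With probability at least $1-\eta/4$,
$$
\|n^{-1}Y^\top GP\|_\op\le C\epsilon_n,\qquad\|n^{-1}PG^\top GP-P\|_\op\le C\epsilon_n .
$$
On this event $\|H\|_\op\vee\|\Xi\|_\op\le C\epsilon_n$, $\|H\|_F^2\le C\rho\epsilon_n^2$ and $\|E\|_\op^2\le Cn$.

Consider $\xi_0$. The squared norm of row $j$ of $\tD$ is the variance of $(\mu_{kj})_k$ under $\widehat\pi$, so it is at most $\mu_{\max}^2$. Also $\|\Sigma_T^{-1/2}\tD\|_\op^2\le3/2$ by \eqref{eq:equiv}, and $\epsilon_n^2\le Ct/(n\pi_{\min})$. Lemma~\ref{l:labels} now gives both bounds on $\xi_0$.

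Consider $\xi$. Each row of $\Sigma_W^{1/2}\Xi$ has norm at most $C\sigma\epsilon_n$. Now condition also on $GP$. This fixes $E$ and leaves the law of $GP^\perp$ unchanged. Row $j$ of $W=n^{-1}\Sigma_W^{1/2}P^\perp G^\top E$ is then a centered Gaussian vector $w_j$ with covariance at most $\sigma^2E^\top E/n^2\preceq\nu I$, where $\nu=C\sigma^2/n$. Thus $\E\exp\{\|w_j\|_2^2/(4\nu)\}\le2^{K/2}$. By Markov's inequality, with probability at least $1-\eta/4$, for all $j$,
$$
j\exp\{\|W\|_{(j)}^2/(4\nu)\}\le\sum_{i=1}^p\exp\{\|w_i\|_2^2/(4\nu)\}\le4p\,2^{K/2}/\eta .
$$
Taking logarithms gives the bound on $\xi$. Finally, \eqref{eq:conc} follows from $\sigma\vee\mu_{\max}\le\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:design}]
Let $\ell=q+\ell_0$. In the first two steps $G$ is a standard Gaussian $N\times p$ matrix with $n/2\le N\le n$. We write $U=\Sigma_W^{1/2}(A_0+A_1)$, with the columns of $A_0$ in $\Vcal$. We may assume $q\le c_0n$.

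\emph{Step 1: nuclear norms.} For a small constant $c_1\in(0,1)$, let $m=p\wedge\lceil c_1n/\ell\rceil$ and $\ell'=q+\log(ep/m)$. If $m=p$, then $\ell'\le\ell$. Otherwise $\log(ep/m)\le\ell_0+\log(\ell/c_1)$. In both cases $\ell'\le\{2+\log(1/c_1)\}\ell$. Define
$$
\alpha=\sqrt{\dim\Vcal}+\sqrt q+\sqrt{(m-1)\ell'},\qquad\beta=\sigma\sqrt{\ell'} .
$$
Since $m-1\le c_1n/\ell$, the ratio $\alpha/\sqrt n$ can be made as small as we wish by the choice of $c_0$ and $c_1$. Let $\Tcal$ be the set of all $U$ that have a representation with $\alpha\|U\|_*+\beta\|A_1\|_{1,2}\le1$. It is bounded and invariant under right multiplication by orthogonal matrices.

We bound its Gaussian width. Let $\Gamma$ be a standard Gaussian $p\times q$ matrix. Let $P$ be the orthogonal projector onto $\Sigma_W^{1/2}\Vcal$, and let $\Phi=(I-P)\Sigma_W^{1/2}$. The columns of $\Phi$ have norm at most $\sigma$, and $\Phi A_1=(I-P)U$. Therefore
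$$
\langle\Gamma,U\rangle\le\|P\Gamma\|_\op\|U\|_*+\langle\Gamma,\Phi A_1\rangle .
$$
Let $P_J$ project onto the span of the columns of $\Phi$ indexed by $J$. Apply Lemma~\ref{l:maurey} to $A_1$, with $H=\Phi^\top\Phi$, and write $\E'$ for the expectation over the sparse matrix $A'$. Then
$$
\langle\Gamma,\Phi A_1\rangle=\E'\langle\Gamma,\Phi A'\rangle\le\max_{|J|=m}\|P_J\Gamma\|_F\cdot\frac{\sqrt{m-1}\,\|U\|_F+\sigma\|A_1\|_{1,2}}{\sqrt m}.
$$
Gaussian concentration gives $\E\max_J\|P_J\Gamma\|_F\le\sqrt{mq}+\{2m\log(ep/m)\}^{1/2}\le\sqrt{3m\ell'}$. Also $\E\|P\Gamma\|_\op\le\sqrt{\dim\Vcal}+\sqrt q$. Hence $\E\sup_{U\in\Tcal}\langle\Gamma,U\rangle\le2\sqrt3$.

By Lemma~\ref{l:nuclear} and homogeneity, with probability at least $1-Ce^{-cn}$, the bounds of that lemma hold for all $(A_0,A_1)$ with $w$ replaced by $2\sqrt3(\alpha\|U\|_*+\beta\|A_1\|_{1,2})$. The terms in $\alpha$ can be absorbed, which leaves
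\begin{equation}\label{eq:nuc}
c\sqrt n\,\|U\|_*-C\sigma\sqrt\ell\,\|A_1\|_{1,2}\le\|GU\|_*\le C\sqrt n\,\|U\|_*+C\sigma\sqrt\ell\,\|A_1\|_{1,2}.
\end{equation}

\emph{Step 2: Frobenius norms.} Let $M\in\R^{q\times q}$ and $y\sim\mathcal N(0,I_q)$. The averaging argument from the little Grothendieck inequality gives
$$
\|A_1M\|_{1,2}=\sqrt{\pi/2}\;\E\|A_1My\|_1\le2\|A_1\|_{2\to1}\|M\|_F .
$$
We also have $\|UM\|_*\le\|U\|_F\|M\|_F$ and $\|GUM\|_*\le\|GU\|_F\|M\|_F$. Since \eqref{eq:nuc} is uniform, it applies to $(A_0M,A_1M)$ for any $M$, even one depending on $G$. In the lower bound take $M=(U^\top U)^{1/2}$, for which $\|UM\|_*=\|U\|_F^2$ and $\|M\|_F=\|U\|_F$. In the upper bound take $M=(U^\top G^\top GU)^{1/2}$, for which $\|GUM\|_*=\|GU\|_F^2$ and $\|M\|_F=\|GU\|_F$. Dividing by $\|M\|_F$ (the case $M=0$ is trivial), we get
\begin{equation}\label{eq:frob}
c\sqrt n\,\|U\|_F-C\sigma\sqrt\ell\,\|A_1\|_{2\to1}\le\|GU\|_F\le C\sqrt n\,\|U\|_F+C\sigma\sqrt\ell\,\|A_1\|_{2\to1}.
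\end{equation}

\emph{Step 3: the means.} Condition on labels satisfying \eqref{eq:equiv}, and use Lemma~\ref{l:canon}. Then $XA=Y\tD^\top A+GU$, and the last $n-K$ rows of $Y$ vanish. The lower bound in \eqref{eq:frob}, applied to those rows of $G$, gives
$$
\sqrt n\,\|U\|_F\le C\|XA\|_F+C\sigma\sqrt\ell\,\|A_1\|_{2\to1}.
$$
Next, $\sqrt n\,\|\tD^\top A\|_F\le\|XA\|_F+\|GU\|_F$. By the upper bound in \eqref{eq:frob}, applied to all of $G$, this quantity obeys the same bound as $\sqrt n\,\|U\|_F$. Finally, $\|A\|_T^2\le\|U\|_F^2+2\|\tD^\top A\|_F^2$ by \eqref{eq:equiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:RE}]
Let $A$ be in the cone for a set $S$ with $|S|\le s$. With $\Sigma=\Sigma_T$ in part (b),
\begin{equation}\label{eq:cone}
\|A\|_{1,2}^2\le(1+b)^2s\|A_S\|_F^2\le(1+b)^2s\gamma\|\Sigma^{1/2}A\|_F^2 .
\end{equation}

(a) We use the bound on the singular values of a matrix with independent isotropic sub-gaussian rows \cite[Theorem~5.39 and Remark~5.40]{V}, with a union bound over supports. With the stated probability, it gives $|n^{-1}\|Qa\|_2^2-a^\top\Sigma a|\le\frac16a^\top\Sigma a$ for all $a$ with at most $d$ nonzero entries. Put $H=n^{-1}Q^\top Q-\frac56\Sigma$. Then $H_{jj}\le\Sigma_{jj}/3$, and $\Tr(A'^\top HA')\ge0$ whenever $A'$ has at most $d$ nonzero rows. If $d<p$, Lemma~\ref{l:maurey} and \eqref{eq:cone} give
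$$
\Tr(A^\top HA)\ge-\frac{\|A\|_{1,2}^2\max_j\Sigma_{jj}}{3(d-1)}\ge-\frac13\|\Sigma^{1/2}A\|_F^2 .
$$
If $d=p$, the left side is nonnegative. Thus $n^{-1}\|QA\|_F^2\ge\frac12\|\Sigma^{1/2}A\|_F^2\ge\|A_S\|_F^2/(2\gamma)$.

(b) Apply Theorem~\ref{t:design}, with $q=1$ and $\Vcal=\{0\}$, to each column $a_l$ of $A$, and sum. Minkowski's inequality gives $\sum_l\|a_l\|_1^2\le\|A\|_{1,2}^2$. By \eqref{eq:cone} and the condition on $n$, the remainder is at most $\frac12\|A\|_T^2$. Hence $\|A_S\|_F^2\le\gamma\|A\|_T^2\le C\gamma n^{-1}\|XA\|_F^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:slow}]
We verify (C1) and (C2) for any fixed $S$ with $|S|\le c_0n/2$. On the event of Theorem~\ref{t:conc}, for $C_1$ large,
$$
\langle\xi,D\rangle\le\sum_j\|\xi\|_{(j)}\|D\|_{(j)}\le\tfrac18\Pen(D).
$$
Also $\langle\xi_0,D\rangle\le\|\Sigma_T^{-1/2}\xi_0\|_F\|D\|_T$. If $\lambda_p\ge C_1\tau\varphi_p$, we use instead $\langle\xi_0,D\rangle\le\|\xi_0\|_{\infty,2}\|D\|_{1,2}\le\frac18\Pen(D)$. So (C1) holds with $\delta^2=Cr_n$.

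We have $\dim\Vcal_S\le K+|S|\le c_0n$ and $\sigma^2(K-1+\ell_0)/n\le\sigma^2\varphi_p^2\le\lambda_p^2$. So Theorem~\ref{t:design} gives (C2) with $L=C$.

For the fixed matrix $A=B-B^*$, Lemma~\ref{l:canon} gives $\|XA\|_F\le\sqrt n\|\tD^\top A\|_F+\|G\Sigma_W^{1/2}A\|_F$. By Gaussian concentration, the last term is at most $2\sqrt n\|\Sigma_W^{1/2}A\|_F$ with probability at least $1-e^{-n/2}$. Together with \eqref{eq:equiv}, this shows $n^{-1}\|XA\|_F^2\le CR(B)$. Now apply Theorem~\ref{t:det} with $S=\emptyset$. For the case $B=0$, note that $r_n\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fast}]
Suppose first that $s\le c_0n/2$. The previous proof verifies (C1) and (C2) for a set $S$ of size $s$ that contains the support. Corollary~\ref{c:sparse} then gives $R(\hB)\le C(\gamma_s\Lambda_s+r_n)$. In (a), $r_n=0$ and $\Lambda_s=C_1^2\tau^2s\varphi_1^2$. In (b), $\sum_{j\le s}\log(s/j)\le s$ implies $\Lambda_s\le C\sigma^2s\varphi_s^2$.

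If $s>c_0n/2$, Theorem~\ref{t:slow} gives $R(\hB)\le C\rho\le CK\le CsK/n$. This suffices for (b). It also suffices for (a), because a matrix with one nonzero entry shows that $\gamma_s\tau^2\ge1$.

The bound by $\rho$ in (b) is Theorem~\ref{t:slow} with $B=0$. The estimation bound in (a) follows from the second part of Corollary~\ref{c:sparse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:minimax}]
Part (b) follows from Theorem~\ref{t:fast}(b), since $\gamma_s\le\kappa$ and $\rho\le s\wedge K$.

For (a), let $q=K-1$ and $r=s\wedge q$. All hypotheses below have $\Sigma_W=I$ and $\|\Delta\|_\op\le1/2$. Then $R(\widetilde B)\ge\|\widetilde B-B^*\|_F^2$. Also $B^*=\Delta(I+\Delta^\top\Delta)^{-1}$ has the same nonzero rows as $\Delta$, and $\|B^*\|_\op\le1/2$. For two hypotheses with discriminant matrices $B$ and $B'$,
$$
(I+\Delta'\Delta'^\top)(B-B')=(\Delta-\Delta')-(\Delta\Delta^\top-\Delta'\Delta'^\top)B .
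$$
The last term has Frobenius norm at most $\frac12\|\Delta-\Delta'\|_F$. Hence $\|B-B'\|_F\ge\frac25\|\Delta-\Delta'\|_F$.

We use the following form of Fano's method \cite[Theorems~2.2 and~2.5]{Tsy}. Suppose that $M\ge2$ hypotheses have pairwise Kullback--Leibler divergences at most $c\log M$, with $c$ small, and parameters at pairwise distance at least $2d$. Then every estimator has error at least $d$, with probability at least $1/3$, under one of them.

We also use a packing bound. Any symmetric subset of $\{\pm1\}^k$ containing at least half of the points has $M\ge2\vee e^{k/16}$ points at pairwise Hamming distance at least $k/4$. Indeed, greedy selection and Hoeffding's inequality give $e^{k/8}/2$ points, an antipodal pair gives $2$, and the geometric mean of these numbers is $e^{k/16}$.

\emph{The terms $sK/n$ and $s\log(p/s)/n$.} Take $\pi$ uniform and $[\mu_1\dots\mu_K]=\Delta\Theta(\pi)^\top$. By \eqref{eq:orth}, any $\Delta$ can be obtained in this way, and the divergence between two samples is $n\|\Delta-\Delta'\|_F^2/2$. We construct two families of matrices $U$ with $s$ nonzero rows such that
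$$
\|U\|_F=1,\qquad\|U\|_\op^2\le C/r,\qquad\|U-U'\|_F\ge1\quad(U\ne U').
$$

For the first family, fill the first $s$ rows with entries $\pm(sq)^{-1/2}$. A random sign matrix has expected operator norm at most $C(\sqrt s+\sqrt q)$ \cite{V}. So at least half of the sign patterns satisfy the operator norm bound, and the packing bound gives $\log M\ge sq/16$.

The second family is needed only if $b=\lfloor p/s\rfloor\ge16$. Form $s$ disjoint blocks of $b$ rows. In block $i$ choose one row and set it to $s^{-1/2}e_l^\top$, where $l\equiv i\pmod q$. Then $\|U\|_\op^2=\lceil s/q\rceil/s\le2/r$. Greedy selection gives $M\ge b^s/(2^sb^{s/2})\ge b^{s/4}$ choices that pairwise differ in at least $s/2$ blocks.

In each family take $\Delta=\varepsilon U$, with $\varepsilon^2=c\min(n^{-1}\log M,r)$ and $c$ small. Fano's method gives the lower bound $c\min[s\{K+\log(p/s)\}/n,\,r]$.

\emph{The term $(s\wedge K)/(n\pi_0)$.} We may assume $K\pi_0\le1/32$, since otherwise this term is at most $32sK/n$. For $\iota\in\{0,1\}^r$ and $0<\varepsilon\le1$, define the class probabilities by
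$$
\pi_{k+1}=\pi_0(1+\varepsilon\iota_k)\quad(1\le k\le r),\qquad\pi_k=\pi_0\quad(k>r+1).
$$
Class $1$ takes the remaining probability, which is at least $1/2$. Let $m_{k+1}=ae_k$ for $k\le r$, where $a^2=1/(16\pi_0)$. Let the other $m_k$ be zero, and put $\mu_k=m_k-\sum_l\pi_lm_l$. Then $\Delta$ has at most $r$ nonzero rows, and $\Delta\Delta^\top\preceq\sum_k\pi_km_km_k^\top\preceq I/8$.

By \eqref{eq:helmert}, for $k\le r$ we have $\Delta_{kk}=-a\sqrt{\omega_k}$, where $\omega_k=\pi_{k+1}-\pi_{k+1}^2/\Pi_{k+1}\le2\pi_0$. Between two hypotheses, $\Pi_{k+1}\ge1/2$ changes by at most $K\pi_0\varepsilon$. So if $\iota_k\ne\iota_k'$, then
$$
|\omega_k-\omega_k'|\ge\pi_0\varepsilon(1-6\pi_0-16K\pi_0^2)\ge\pi_0\varepsilon/2,
$$
and therefore $|\Delta_{kk}-\Delta'_{kk}|\ge c\varepsilon$. The packing bound gives $M\ge2\vee e^{r/16}$ hypotheses with $\|\Delta-\Delta'\|_F^2\ge cr\varepsilon^2$. Their divergences are at most
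$$
n\Big\{\sum_k\frac{(\pi_k-\pi_k')^2}{\pi_k'}+\frac12\Big\|\sum_k(\pi_k-\pi'_k)m_k\Big\|_2^2\Big\}\le2nr\pi_0\varepsilon^2 .
$$
Taking $\varepsilon^2=c\min\{1,1/(n\pi_0)\}$ gives the lower bound $c\min\{r/(n\pi_0),r\}$. Since $r\ge(s\wedge K)/2$, the larger of the two lower bounds is at least $c\psi$.
\end{proof}

\subsection{Additional lemmas}\label{s:lemmas}

Let $\tD=[\mu_1\dots\mu_K]\diag(\widehat\pi)\Theta(\widehat\pi)$. By \eqref{eq:orth}, $\tD\tD^\top$ is the covariance matrix of the class means under $\widehat\pi$.

\begin{lemma}\label{l:canon}
Condition on labels for which every class is observed. After an orthogonal change of rows, which preserves $X^\top X$ and $X^\top Y$, we may assume that $X$ and $Y$ have $n-1$ rows and
$$
Y=\sqrt n\begin{pmatrix}I_{K-1}\\0\end{pmatrix},\qquad X=Y\tD^\top+G\Sigma_W^{1/2},
$$
where $G$ is a standard Gaussian matrix.
\end{lemma}

\begin{proof}
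The uncentered data are $Z[\mu_1\dots\mu_K]^\top+G_0\Sigma_W^{1/2}$, with $G_0$ standard Gaussian. Complete the columns of $n^{-1/2}Y$ to an orthonormal basis $O\in\R^{n\times(n-1)}$ of the vectors with zero sum. Centering is multiplication by $OO^\top$. The columns of $Z$ lie in the span of the constant vector and the columns of $Y$. Hence the centered mean part is $n^{-1}YY^\top Z[\mu_1\dots\mu_K]^\top=Y\tD^\top$. Multiply by $O^\top$ and put $G=O^\top G_0$.
\end{proof}

\begin{lemma}\label{l:labels}
Let $\zeta=\tD-(\Sigma_W+\tD\tD^\top)B^*$. Under Assumption~\ref{a:size}, with probability at least $1-\eta/2$, every class is observed,
\begin{equation}\label{eq:equiv}
\tfrac12\Delta\Delta^\top\preceq\tD\tD^\top\preceq\tfrac32\Delta\Delta^\top,
\end{equation}
and
$$
\|\zeta\|_{\infty,2}^2\le C\mu_{\max}^2\frac{K+t}{n},\qquad\|\Sigma_T^{-1/2}\zeta\|_F^2\le\frac{C\rho t}{n\pi_{\min}} .
$$
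\end{lemma}

\begin{proof}
For $h\in\R^K$ let $\bar h_r=\Pi_r^{-1}\sum_{k\le r}\pi_kh_k$. Let $\omega_r=\pi_{r+1}\Pi_r/\Pi_{r+1}\le\pi_{r+1}$. The definition of the scores gives
\begin{equation}\label{eq:helmert}
\{h^\top\diag(\pi)\Theta(\pi)\}_r=\sqrt{\omega_r}\,(\bar h_r-h_{r+1}).
\end{equation}
By \eqref{eq:orth}, the squares of these numbers sum to at most $\sum_k\pi_kh_k^2$. This implies the Hardy-type inequality
\begin{equation}\label{eq:hardy}
\sum_r\omega_r\bar h_r^2\le4\sum_k\pi_kh_k^2 .
\end{equation}

Let $\epsilon_k=\widehat\pi_k/\pi_k-1$. Each $\epsilon_k$ and each $\bar\epsilon_r$ is the relative deviation of a binomial variable with mean at least $n\pi_{\min}$. By Chernoff's bound, its absolute value exceeds $u\in[0,1]$ with probability at most $2\exp(-n\pi_{\min}u^2/3)$. So the event $\mathcal A=\{\max_k|\epsilon_k|\le1/2\}$ has probability at least $1-\eta/6$. On $\mathcal A$, \eqref{eq:equiv} holds because a variance is the least mean square about a constant.

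We work on $\mathcal A$. Fix $a\in\R^p$, put $f_k=a^\top\mu_k$, and let $\Delta_r$ denote column $r$ of $\Delta$. We have
$$
\zeta=(\tD-\Delta)-(\tD\tD^\top-\Delta\Delta^\top)B^* .
$$
Let $\widehat f=\sum_k\pi_k\epsilon_kf_k$, so that $\widehat f^2\le\sum_k\pi_k\epsilon_k^2f_k^2$. Then
$$
a^\top(\tD\tD^\top-\Delta\Delta^\top)B^*=\sum_k\sqrt{\pi_k}\,\epsilon_k(f_k-\widehat f)\cdot\sqrt{\pi_k}\,\mu_k^\top B^* .
$$
The matrix with rows $\sqrt{\pi_k}\mu_k^\top B^*$ has operator norm $\|\Delta^\top B^*\|_\op\le1$. So this vector has squared norm at most $3\sum_k\pi_k\epsilon_k^2f_k^2$.

Next, $a^\top\Delta_r=\{\pi_{r+1}/(\Pi_r\Pi_{r+1})\}^{1/2}\sum_{k\le r}\pi_k(f_k-f_{r+1})$, and the same formula holds for $\tD_r$ with $\widehat\pi$. Therefore
$$
a^\top\tD_r=\Big\{\frac{1+\epsilon_{r+1}}{(1+\bar\epsilon_r)(1+\bar\epsilon_{r+1})}\Big\}^{1/2}\Big[a^\top\Delta_r+\sqrt{\omega_r}\big\{\overline{(\epsilon f)}_r-\bar\epsilon_rf_{r+1}\big\}\Big],
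$$
where $\epsilon f$ is the entrywise product. The number $\bar\epsilon_{r+1}$ is a convex combination of $\bar\epsilon_r$ and $\epsilon_{r+1}$. So the first factor differs from $1$ by at most $C(|\epsilon_{r+1}|+|\bar\epsilon_r|)$. Applying \eqref{eq:hardy} to $\epsilon f$ and collecting terms,
\begin{equation}\label{eq:zeta}
\|a^\top\zeta\|_2^2\le C\Big\{\sum_k\pi_k\epsilon_k^2f_k^2+\sum_r\omega_r\bar\epsilon_r^2f_{r+1}^2+\sum_r(\epsilon_{r+1}^2+\bar\epsilon_r^2)(a^\top\Delta_r)^2\Big\}.
\end{equation}

First take $a=e_j$. Then $|f_k|\le\mu_{\max}$ and $(a^\top\Delta_r)^2\le4\omega_r\mu_{\max}^2$. By \eqref{eq:hardy}, $\|\zeta\|_{\infty,2}^2\le C\mu_{\max}^2\chi^2$, where $\chi^2=\sum_k\pi_k\epsilon_k^2$. The variable $n\chi$ is the norm of the sum of the independent centered vectors $\diag(\pi)^{-1/2}(z_i-\pi)$. These have norm at most $\pi_{\min}^{-1/2}$ and covariance at most $I$. Bousquet's form of Talagrand's inequality \cite[Theorem~12.5]{BLM} gives, with probability at least $1-e^{-u}$,
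$$
\chi\le2\E\chi+C\sqrt{u/n}+Cu/(n\sqrt{\pi_{\min}}).
$$
We have $\E\chi^2=(K-1)/n$. For $u=\log(6/\eta)\le n\pi_{\min}$ we obtain $\chi^2\le C(K+t)/n$.

Now sum \eqref{eq:zeta} over the columns $a$ of $\Sigma_T^{-1/2}$. Both $\sum_a\sum_k\pi_kf_k^2$ and $\sum_a\sum_r(a^\top\Delta_r)^2$ equal $\rho$. Hence $\|\Sigma_T^{-1/2}\zeta\|_F^2\le C\rho\,\Omega$, where $\Omega$ is a convex combination of the $\epsilon_k^2$ and $\bar\epsilon_r^2$ with nonrandom weights. Chernoff's bound and Jensen's inequality give $\E\exp(n\pi_{\min}\Omega1_{\mathcal A}/6)\le3$. So $\Omega1_{\mathcal A}\le Ct/(n\pi_{\min})$ with probability at least $1-\eta/6$.
\end{proof}

The next lemma is Maurey's sampling argument, used as in \cite{O}.

\begin{lemma}\label{l:maurey}
For $A\in\R^{p\times q}$ and an integer $m\ge1$, there is a random matrix $A'$ with at most $m$ nonzero rows such that $\E A'=A$ and, for every symmetric $H$,
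$$
\E\Tr(A'^\top HA')\le\Big(1-\frac1m\Big)\Tr(A^\top HA)+\frac1m\|A\|_{1,2}^2\max_jH_{jj}.
$$
\end{lemma}

\begin{proof}
We may assume $A\ne0$. Let $a_j^\top$ be its rows. Consider the random matrix that equals $\|A\|_{1,2}\,e_ja_j^\top/\|a_j\|_2$ with probability $\|a_j\|_2/\|A\|_{1,2}$. Let $A'$ be the average of $m$ independent copies of it, and expand the quadratic form.
\end{proof}

\begin{lemma}\label{l:nuclear}
Let $G$ and $\Gamma$ be standard Gaussian matrices of sizes $N\times p$ and $p\times q$, with $q\le N/16$. Let $\Tcal\subset\R^{p\times q}$ be bounded and invariant under right multiplication by orthogonal matrices. Put $w=\E\sup_{U\in\Tcal}\langle\Gamma,U\rangle$. With probability at least $1-Ce^{-cN}$, for all $U\in\Tcal$,
$$
c\sqrt N\,\|U\|_*-Cw\le\|GU\|_*\le C\sqrt N\,\|U\|_*+Cw .
$$
\end{lemma}

\begin{proof}
Let $\epsilon=2^{-10}$. We may assume $N\ge1/\epsilon$. We start with two estimates for a fixed matrix $W\in\R^{p\times q}$ and an integer $k\ge1$:
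\begin{align}
\pr\big(\|GW\|_*>2\sqrt{Nk}\,\|W\|_F\big)&\le e^{-Nk/2}\qquad\text{if }\operatorname{rank}W\le k,\label{eq:up}\\
\pr\big\{\sv_k(GW)<\tfrac14\sqrt N\sv_{2k-1}(W)\big\}&\le e^{-Nk/32}.\label{eq:low}
\end{align}
For \eqref{eq:up}, the function $\|GW\|_*$ is $\|W\|_F$-Lipschitz in $G$, and its mean is at most $\sqrt{Nk}\,\|W\|_F$.

For \eqref{eq:low} we may assume $\sv_{2k-1}(W)>0$, so that $2k-1\le q$. Restricting to the leading $2k-1$ singular directions of $W$ gives $\sv_k(GW)\ge\sv_{2k-1}(W)\sv_k(G_0)$, where $G_0$ is a standard Gaussian $N\times(2k-1)$ matrix. The set $\{\sv_{2k-1}(G_0)\ge\sqrt N/2\}$ has probability at least $1/2$. If $\sv_k(G_0)<\sqrt N/4$, then $k$ of the singular values of $G_0$ are below $\sqrt N/4$. By Mirsky's inequality, $G_0$ is then at Frobenius distance at least $\sqrt{Nk}/4$ from that set. This proves \eqref{eq:low}.

\emph{The chain.} The majorizing measure theorem \cite[Theorem~2.4.1]{Tal} provides sets $\Tcal_j\subset\Tcal$ with $|\Tcal_j|\le2^{2^j}$ such that
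$$
\sum_{j\ge0}2^{j/2}\min_{U'\in\Tcal_j}\|U-U'\|_F\le Cw\qquad\text{for all }U\in\Tcal .
$$
Choose $j_0$ with $\epsilon N/2<2^{j_0}\le\epsilon N$. For $i\ge0$ let $U^{(i)}$ be a point of $\Tcal_{j_0+i}$ nearest to $U$. As $U$ varies, $U^{(i)}$ takes at most $\exp(\epsilon N2^i)$ values, and
\begin{equation}\label{eq:chain}
\sum_{i\ge0}2^{i/2}\|U-U^{(i)}\|_F\le Cw/\sqrt N .
\end{equation}
Let $J_i\in\R^{q\times q}$ be the projector onto the first $2^i\wedge q$ coordinates, and $J_{-1}=0$. Define
$$
V_i=U^{(i)}(J_i-J_{i-1}),\qquad W_i=(U^{(i+1)}-U^{(i)})J_i,\qquad\bar U=\sum_{i\ge0}V_i .
$$
Since $U^{(i)}\to U$, telescoping in each column gives $U-\bar U=\sum_{i\ge0}W_i$.

The matrices $V_i$ and $W_i$ have rank at most $2^i$, and each takes at most $\exp(3\epsilon N2^i)$ values. The matrix $\bar UJ_{i+2}$ is determined by $U^{(0)},\dots,U^{(i+2)}$, so it takes at most $\exp(8\epsilon N2^i)$ values. With $k=2^i$, apply \eqref{eq:up} to all values of $V_i$ and $W_i$, and \eqref{eq:low} to all values of $\bar UJ_{i+2}$. Since $8\epsilon<1/32$, the union of the exceptional events over all $i$ has probability at most $Ce^{-cN}$. We work outside it. Then \eqref{eq:chain} gives
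\begin{equation}\label{eq:tail}
\sqrt N\,\|U-\bar U\|_*+\|G(U-\bar U)\|_*\le3\sqrt N\sum_i2^{i/2}\|W_i\|_F\le Cw .
\end{equation}

The assertion is invariant under right rotations. So it suffices to treat $U\in\Tcal$ whose columns are orthogonal, with norms $\nu_1\ge\nu_2\ge\dots$, padded with zeros. For any nonincreasing sequence $a_l\ge0$ we use the condensation inequalities $\sum_la_l\le\sum_i2^ia_{2^i}\le2\sum_la_l$.

\emph{Upper bound.} We have $\|UJ_0\|_F=\nu_1$, and $\|U(J_i-J_{i-1})\|_F\le2^{(i-1)/2}\nu_{2^{i-1}}$ for $i\ge1$. By \eqref{eq:chain},
$$
\|G\bar U\|_*\le2\sqrt N\sum_i2^{i/2}\big\{\|U(J_i-J_{i-1})\|_F+\|U-U^{(i)}\|_F\big\}\le C\sqrt N\,\|U\|_*+Cw .
$$

\emph{Lower bound.} Let $k=2^i$. Since $3k-2\le2^{i+2}$, we have $\sv_{3k-2}(UJ_{i+2})=\nu_{3k-2}$. By \eqref{eq:low} and Weyl's inequality,
$$
\sv_k(G\bar U)\ge\sv_k(G\bar UJ_{i+2})\ge\frac{\sqrt N}{4}\sv_{2k-1}(\bar UJ_{i+2})\ge\frac{\sqrt N}{4}\big\{\nu_{3k-2}-\sv_k(U-\bar U)\big\}.
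$$
Multiply by $k$ and sum over $i$. The intervals of integers $[3k-2,\,6k-3]$ have $3k$ elements and cover all positive integers. Therefore $\sum_i2^i\nu_{3\cdot2^i-2}\ge\|U\|_*/3$, and
$$
2\|G\bar U\|_*\ge\frac{\sqrt N}{4}\Big(\frac13\|U\|_*-2\|U-\bar U\|_*\Big).
$$
Combining the upper and lower bounds with \eqref{eq:tail} completes the proof.
\end{proof}

\end{document}
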